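\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\len}{\lambda}
\DeclareMathOperator{\rank}{rank}

\title[The relative multiplicity criterion]{A short proof of the relative multiplicity criterion for tight closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L \subseteq M \subseteq N$ be modules over a Noetherian ring of prime characteristic, with $N/L$ finitely generated and $M/L$ of possibly infinite length. Epstein and Yao proved, under mild hypotheses on the ring, that $M$ lies in the tight closure of $L$ if a relative Hilbert-Kunz multiplicity vanishes at certain primes. We give a short, self-contained proof of their theorem. It rests on the observation that, after multiplication by a fixed ring element, the normalized length of the module generated by a Frobenius power can never decrease. The length criterion of Hochster and Huneke is not used, and its difficult direction follows as a special case.
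\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Rees \cite{Rees}, Hilbert-Samuel multiplicity detects the integral closure of ideals of finite colength. In prime characteristic, the Hilbert-Kunz multiplicity of Monsky \cite{Mon} does the same for tight closure. The general statement concerns modules and is due to Hochster and Huneke:

\begin{thm}\label{thm:HH}\cite[Theorem 8.17]{HHmain}
Let $(R,\m)$ be a $d$-dimensional local ring with a completely stable weak test element, whose completion is reduced and equidimensional. For finitely generated modules $L \subseteq M \subseteq N$ with $\len(M/L)<\infty$, one has
\[
M \subseteq L^*_N \iff \liminf_{q \ra \infty} \frac{\len(M^{[q]}_N/L^{[q]}_N)}{q^d} = 0.
\]
\end{thm}

Epstein and Yao \cite[Theorem 2.4]{EY} extended the difficult implication, from right to left, to quotients $M/L$ of arbitrary length, by measuring only the $\m$-torsion of $M^{[q]}_N/L^{[q]}_N$. Their argument starts from results on stable primes in \cite{HHexp} and passes to a complete domain, module-finite over a regular local ring $(A,\n)$. It then takes from the proof of Theorem~\ref{thm:HH} the fact that, for $x \notin L^*_N$, there is a $q_1$ with
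\begin{equation}\label{eq:colon}
L^{[q]}_N :_A x^q \subseteq \n^{[q/q_1]} \qquad \text{for all } q \gg 0.
\end{equation}
A further length estimate accounts for the test element.

The difficulty lies in \eqref{eq:colon}, and containments of this kind have been proved in several ways. Hochster and Huneke adjoin roots to $A$ so as to obtain a generically smooth extension. Aberbach \cite{Ab} uses valuations, and Trivedi and Watanabe \cite{TW} have recently given an effective graded version by means of a separable normalization and norms. The simplest earlier route that we know is that of Polstra and Tucker \cite[Section 5]{PT}, who work over a complete F-finite domain. They use Chevalley's lemma to show that a sequence of ideals $I_e \supseteq \m^{[p^e]}$, with zero intersection and compatible with a nonzero $p^{-1}$-linear map, has colengths of order $p^{ed}$.

In this article we avoid such containments altogether. Over a complete local domain $S$ of dimension $d$ with perfect residue field, we find a nonzero element $a$ such that, for every element $w$ of every module, the sequence
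\[
\len(Sa^2w^q)/q^d, \qquad q = 1, p, p^2, \dotsc,
\]
is \emph{nondecreasing}. Since there is no error term, one nonzero entry bounds all later entries away from zero, and the definition of tight closure supplies that entry. The proof needs no separability, valuations, Chevalley's lemma, or Hilbert-Kunz estimates. Beyond textbook facts on lengths, dimension and completion, it uses only Cohen's structure theorem.

In Section~\ref{sec:bound}, we prove this monotonicity (Lemma~\ref{lem:mono}) and deduce a lower bound over any complete equidimensional local ring (Proposition~\ref{pr:gap}). In Section~\ref{sec:rel}, we derive the theorem of Epstein and Yao in full (Theorem~\ref{thm:main}).

Several ingredients are borrowed. The comparison of $S^{1/p}$ with a free module goes back to Kunz \cite{Kunz} and Monsky \cite{Mon}. It is used, with error terms, to prove convergence in \cite[Section 3]{PT} and \cite[Proposition 2.2]{TY}. Squaring $a$ to absorb the loss at each step is the device of \cite[Lemma 6.4]{HHmain}. Enlarging the coefficient field and working modulo minimal primes are standard, and returning to the original ring along a linear map is the idea behind solid algebras \cite{Ho}. Our contribution is the exact monotonicity and its use in place of \eqref{eq:colon}; we have not found these in the literature.

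We end the introduction with our conventions. Rings are commutative and Noetherian of prime characteristic $p$, and $q=p^e$, $q_0$, $q_1$, $q'$ denote powers of $p$. Length is denoted by $\len$ and may be infinite. The set of elements of $R$ outside all minimal primes is $R^\circ$. Cohen's theorem \cite[Sections 28--29]{Mat} is used in the following form. A complete local ring with residue field $k$ is a quotient of some $k[\![X_1, \dotsc, X_n]\!]$, and if it is a domain of dimension $d$, it is module-finite over a subring $k[\![t_1, \dotsc, t_d]\!]$.

Write $F^e$ for base change along the $e$th iterate of Frobenius, and $z^q \in F^e(N)$ for the image of $z \in N$. The map $z \mapsto z^q$ is additive, $(rz)^q = r^qz^q$, and $(z^q)^{q'} = z^{qq'}$. For any $R$-algebra $S$ we have $F^e(S \otimes_R N) = S \otimes_R F^e(N)$, with $(1 \otimes z)^q = 1 \otimes z^q$. For $L \subseteq N$, the image of $F^e(L)$ in $F^e(N)$ is written $L^{[q]}_N$. An element $z$ is in the \emph{tight closure} $L^*_N$ if some $b \in R^\circ$ satisfies $bz^q \in L^{[q]}_N$ for all $q \gg 0$.

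Following \cite[Section 8]{HHmain}, we call $c \in R^\circ$ a \emph{$q_0$-weak test element} if $cz^q \in L^{[q]}_N$ whenever $N$ is finitely generated, $z \in L^*_N$ and $q \geq q_0$.\footnote{The definition recalled in \cite{EY} mentions only ideals, but the proofs there apply it to modules, as we do. When $N=R$, our proof needs it only for ideals.} It is \emph{completely stable} if it remains a $q_0$-weak test element in $R_\p$ and in $\widehat{R_\p}$ for every prime $\p$.

\section{A lower bound for lengths}\label{sec:bound}

We begin with the main observation.

\begin{lemma}\label{lem:mono}
Let $S$ be a complete local domain of dimension $d$ with perfect residue field $k$. There is a nonzero $a \in S$ such that, for every element $w$ of every $S$-module $W$,
\[
\len(Sa^2w^q) \geq q^d \len(Sa^2w) \qquad \text{for all } q.
\]
\end{lemma}

\begin{proof}
The ring $S$ is module-finite over $A = k[\![t_1, \dotsc, t_d]\!]$, and $A^{1/p}$ is free of rank $p^d$ over $A$. So $S^{1/p}$ is module-finite over $A$ with $\rank_A S^{1/p} = p^d \rank_A S$, and hence it is a finitely generated $S$-module of rank $p^d$. Choose a free $S$-submodule $G \subseteq S^{1/p}$ of rank $p^d$ and a nonzero $a \in S$ with $aS^{1/p} \subseteq G$.

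Identifying $F^1(W)$ with $S^{1/p} \otimes_S W$ turns $Sw^p$ into $V := \{s \otimes w \mid s \in S^{1/p}\}$. Since $S$ and $S^{1/p}$ have the same residue field, $\len_S(V) = \len(Sw^p)$. Multiplication by $a$ is an $S$-linear map $S^{1/p} \ra G$, and it induces a map
\[
S^{1/p} \otimes_S W \ra G \otimes_S W \cong W^{\oplus p^d}.
\]
For $g \in G$, this map sends $g \otimes w$ to $g \otimes aw$. Thus the image of $V$ contains $(Saw)^{\oplus p^d}$, and
\[
\len(Sw^p) \geq p^d \len(Saw).
\]
Apply this inequality to $aw$ in place of $w$. As $(aw)^p = a^pw^p$ is a multiple of $a^2w^p$, we get
\[
\len(Sa^2w^p) \geq \len(S(aw)^p) \geq p^d \len(Sa^2w).
\]
Since $a$ does not depend on $W$ or $w$, we may iterate.
\end{proof}

To use Lemma~\ref{lem:mono} over other rings, we need to compare lengths. Let $(R,\m) \ra S$ be a local homomorphism such that $\m S$ is the maximal ideal of $S$. Tensoring a composition series with $S$ shows that $\len_S(S \otimes_R V) \leq \len_R(V)$ for every $R$-module $V$. If $z$ is an element of an $R$-module, then $S(1 \otimes z)^q$ is a quotient of $S \otimes_R Rz^q$, so
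\begin{equation}\label{eq:base}
\len_S\big(S(1 \otimes z)^q\big) \leq \len_R(Rz^q).
\end{equation}
The next lemma provides a suitable $S$, together with maps back to $R$.

\begin{lemma}\label{lem:perfect}
Let $(R,\m)$ be a complete local ring of dimension $d$. There is a local homomorphism $R \ra S$, where $S$ is a complete local domain of dimension $d$ with maximal ideal $\m S$ and perfect residue field, such that each nonzero element of $S$ has nonzero image under some $R$-linear map $S \ra R$.
\end{lemma}

\begin{proof}
Write $R = k[\![X_1, \dotsc, X_n]\!]/I$. Let $k'$ be a perfect field containing $k$, and put $R' := k'[\![X_1, \dotsc, X_n]\!]/(I)$. This is a complete local ring with maximal ideal $\m R'$, and $R'/\m^jR' = k' \otimes_k R/\m^j$ for all $j$. In particular, $R'$ has the same Hilbert function as $R$, so it has dimension $d$.

Each $k$-linear map $k' \ra k$ induces compatible $R$-linear maps $k' \otimes_k R/\m^j \ra R/\m^j$, and hence an $R$-linear map $R' \ra R$. A nonzero element of $R'$ is nonzero in some $k' \otimes_k R/\m^j$, so one of these maps does not kill it.

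Now let $S := R'/Q$, where $Q$ is a minimal prime with $\dim R'/Q = d$. Since $Q$ is an associated prime, $S$ is isomorphic to a submodule of $R'$. Restricting the above maps to this submodule finishes the proof.
\end{proof}

\begin{prop}\label{pr:gap}
Let $R$ be a complete equidimensional local ring of dimension $d$. There exist $b \in R^\circ$ and a power $q'$ of $p$ such that, for every element $z$ of every $R$-module $N$,
\[
(bz)^{q'} \neq 0 \quad \Longrightarrow \quad \len(Rz^q) \geq q^d \ \text{ for all } q.
\]
\end{prop}

\begin{proof}
Let $P$ be a minimal prime, so that $\dim R/P = d$. Take $R/P \ra S$ as in Lemma~\ref{lem:perfect}, then $a \in S$ as in Lemma~\ref{lem:mono}, and then an $R$-linear map $\theta \colon S \ra R/P$ with $\theta(a^2) \neq 0$. Lift $\theta(a^2)$ to $b_P \in R \setminus P$, and choose $u_P \notin P$ lying in all other minimal primes. Set $b := \sum_P u_Pb_P$, which is in $R^\circ$, and choose $q'$ so that $r^{q'} = 0$ for all $r$ in the nilradical $\sqrt{0}$.

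Suppose that $\len(Rz^q) < q^d$ for some $q$. Fix $P$, with its $S$, $a$ and $\theta$, and let $w := 1 \otimes z \in S \otimes_R N$. By Lemma~\ref{lem:mono} and \eqref{eq:base},
\[
q^d \len(Sa^2w) \leq \len(Sa^2w^q) \leq \len(Rz^q) < q^d,
\]
so $a^2 \otimes z = 0$. Applying $\theta \otimes 1 \colon S \otimes_R N \ra N/PN$ gives $b_Pz \in PN$. This holds for every $P$, and $u_PP \subseteq \sqrt{0}$. Hence $bz \in \sqrt{0}\,N$, and so $(bz)^{q'} = 0$.
\end{proof}

\section{Relative multiplicity}\label{sec:rel}

For a module $V$ over a local ring $(R,\m)$, let $\Gamma_\m(V)$ denote the submodule of elements killed by a power of $\m$. The two definitions below are taken from \cite[Section 2]{EY}; the second originates in \cite{HHexp}.

\begin{defn}
For modules $L \subseteq M \subseteq N$ over a $d$-dimensional local ring $(R,\m)$, the (lower) \emph{relative multiplicity} is
\[
u^-_N(L,M) := \liminf_{q \ra \infty} \frac{\len\big(\Gamma_\m(M^{[q]}_N/L^{[q]}_N)\big)}{q^d}.
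\]
\end{defn}

\begin{defn}
Given $L \subseteq N$ and $x \in N$, let $T^N_L(x)$ be the set of primes $\p$ that are minimal with respect to the condition $x \notin (L_\p)^*_{N_\p}$. These are the \emph{stable primes} of $x$. Let $T^N_L$ be the union of the sets $T^N_L(x)$ over all $x \in N$.
\end{defn}

We can now prove \cite[Theorem 2.4]{EY}.

\begin{thm}\label{thm:main}
Let $R$ be a Noetherian ring with a completely stable weak test element, and let $L \subseteq M \subseteq N$ be $R$-modules with $N/L$ finitely generated. If $x \in M \setminus L^*_N$, then $T^N_L(x)$ is nonempty, and
\[
u^-_{N_\p}(L_\p,M_\p) > 0
\]
for each $\p \in T^N_L(x)$ such that $\widehat{R_\p}$ is equidimensional. Consequently, if $\widehat{R_\p}$ is equidimensional and $u^-_{N_\p}(L_\p,M_\p) = 0$ for every $\p \in T^N_L$, then $M \subseteq L^*_N$.
\end{thm}

\begin{proof}
Since $F^e(N/L) = F^e(N)/L^{[q]}_N$, we may factor out $L$ and assume that $L=0$. Let $c$ be a completely stable $q_0$-weak test element.

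As $x \notin 0^*_N$, we have $cx^q \neq 0$ for some $q \geq q_0$. This element stays nonzero at some prime $\p$, and then $x \notin 0^*_{N_\p}$. Primes satisfy the descending chain condition, so $T^N_0(x) \neq \emptyset$.

Now fix $\p \in T^N_0(x)$ with $\widehat{R_\p}$ equidimensional, and localize at $\p$. Thus $(R,\m)$ is local, say of dimension $d$, and $x \notin 0^*_N$, while $x \in 0^*_{N_\q}$ for all primes $\q \neq \m$. For $q \geq q_0$, the element $cx^q$ therefore vanishes at every $\q \neq \m$, which means that
\begin{equation}\label{eq:torsion}
cx^q \in \Gamma_\m(M^{[q]}_N) \qquad \text{for all } q \geq q_0.
\end{equation}

Moreover, $1 \otimes x$ is not in the tight closure of $0$ in $\hat{R} \otimes_R N$. Otherwise, for all $q \geq q_0$, the element $cx^q$ would vanish over $\hat{R}$, hence over $R$ by faithful flatness, and we would have $x \in 0^*_N$. Take $b$ and $q'$ from Proposition~\ref{pr:gap} for the ring $\hat{R}$. Since $(bc)^{q'} \in \hat{R}^\circ$, the definition of tight closure gives some $q_1 \geq q_0$ with
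\[
(bc)^{q'}(1 \otimes x)^{q_1q'} \neq 0.
\]
That is, $z := cx^{q_1}$ satisfies $(b(1 \otimes z))^{q'} \neq 0$.

For every $q$, the element $z^q = c^qx^{q_1q}$ lies in $\Gamma_\m(M^{[q_1q]}_N)$ by \eqref{eq:torsion}. So \eqref{eq:base} and Proposition~\ref{pr:gap} yield
\[
\len\big(\Gamma_\m(M^{[q_1q]}_N)\big) \geq \len(Rz^q) \geq \len\big(\hat{R}(1 \otimes z)^q\big) \geq q^d.
\]
Dividing by $(q_1q)^d$, we obtain $u^-_N(0,M) \geq 1/q_1^d > 0$. The last assertion of the theorem follows by contraposition.
\end{proof}

\begin{rmk*}
Suppose that $(R,\m)$ is local and $\len(M/L) < \infty$. Then each $M^{[q]}_N/L^{[q]}_N$ has finite length, and $\m$ is the only possible stable prime of an element of $M$. So Theorem~\ref{thm:main} contains the right-to-left implication of Theorem~\ref{thm:HH}. It does not require $\hat{R}$ to be reduced, as was already noted in \cite{EY}.
\end{rmk*}

\end{document}
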